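\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\odd}{\langle 1\rangle}
\newcommand{\cin}{\chi_{\mathrm{in}}}
\newcommand{\cout}{\chi_{\mathrm{out}}}

\begin{document}

\title[Reidemeister moves for the Kauffman complex]
{Virtual crossings, parity and the first two Reidemeister moves for the
$\mathrm{SO}(2N+2)$ Kauffman complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov and Rozansky assigned to a link diagram a complex built from matrix
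factorizations of $xy^2+x^{2N+1}$. They proved that its homotopy type is
preserved by the second Reidemeister move and, up to shifts, by the first.
We give a short, self-contained proof. As a complex of modules, a crossing
has the virtual crossing as its only cohomology, so the K\"unneth formula
gives the second move on the level of cohomology. The vanishing of odd
extensions between the resolutions of a single crossing turns this into a
homotopy equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kauffman complex}
Fix an integer $N\geq1$. The $\mathrm{SO}(2N+2)$ specialization of the
Kauffman polynomial \cite{Ka} can be computed by expanding each crossing
into its two smoothings and a 4-valent vertex, with coefficients $q$,
$q^{-1}$ and $-1$ \cite{KV}. Khovanov and Rozansky \cite{KR} lifted this
expansion to a complex $C^\bullet(L)$ of $\Z_2\times\Z$-graded $\Q$-vector
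spaces attached to a link diagram $L$. Their construction, recalled in full
below, uses matrix factorizations of the Gukov--Walcher potential \cite{GW}
\[
W(x,y)=xy^2+x^{2N+1},\qquad \deg_q x=2,\quad \deg_q y=2N .
\]

We write $\{k\}$ for the shift raising the $q$-degree by $k$, $\odd$ for the
parity shift, and $[k]$ for the shift lowering the homological degree by $k$.
A kink is called \emph{negative} if its $q^{-1}$-smoothing splits off a
circle, and \emph{positive} if its $q$-smoothing does. The main result of
\cite{KR} consists of the following two theorems, the first of which is
stated there for the negative kink.

\begin{theorem}\label{th.r1}
If $L_-$ and $L_+$ are obtained from $L$ by adding a negative and a positive
kink, then there are homotopy equivalences
\[
C^\bullet(L_-)\simeq C^\bullet(L)\{-2N-1\}\odd[-1],\qquad
C^\bullet(L_+)\simeq C^\bullet(L)\{2N+1\}\odd[1].
\]
\end{theorem}

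\begin{theorem}\label{th.r2}
If $L$ and $L'$ differ by a second Reidemeister move, then
$C^\bullet(L)\simeq C^\bullet(L')$.
\end{theorem}

We give a simpler proof of both theorems, assuming no result of \cite{KR}.
Invariance under the third move is a conjecture in \cite{KR} and is not
treated here.

The only earlier proof known to us is the original one. It computes the
saddle morphisms and their closures explicitly, and develops a theory of
multi-dimensional Postnikov systems in order to simplify the graph with two
4-vertices while controlling higher homotopies. It then follows the
differentials through a sequence of excisions \cite[\S\S4--7]{KR}. Our proof
needs no Postnikov systems and no formula for a homotopy between saddles, and
it never examines the graph with two 4-vertices. Its one computation with
saddles is a $2\times2$ determinant.

\subsection{The outline of the proof}
Up to shifts, the 4-vertex $V$ has a filtration whose three quotients are a
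smoothing $b$, the virtual crossing $S$ and the other smoothing $a$. The
crossing complex $b\to V\to a$ consists of the inclusion and the projection.
Hence, before we pass to the homotopy category of factorizations, its only
cohomology is $S$. By the K\"unneth formula, the only cohomology of the
complex of the second Reidemeister tangle is the composite of two virtual
crossings, which is a pair of parallel arcs.

A complex is homotopy equivalent to its cohomology if there are no
extensions among its cohomology and the images of its differentials. Our
complex has five terms and is exact away from the middle one, so these images
are determined by the four outer terms. They turn out to be sums of
resolutions of a single crossing, and $\Ext^1$ vanishes between such
resolutions (Proposition~\ref{pr.pure}).

\subsection{Sources}
The new steps are Proposition~\ref{pr.pure} and the proof of
Lemma~\ref{l.r2}. All definitions of the complexes come from \cite{KR}. So
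does the standard material of Sections~\ref{s.mf} and~\ref{s.arc}, much of
which goes back to \cite{KR1}. Proposition~\ref{pr.zero} is proved in
\cite{KR} by an explicit homotopy; our argument is modelled on the relation
$\phi(\theta v)=\theta v$ in unoriented field theories \cite{TT}. The common
Koszul factor in the proof of Proposition~\ref{pr.saddle} is taken from
\cite{KR}, where the polynomial that we obtain as a determinant also appears.
Our treatment of the first move is a shortened form of theirs.

A three-term complex with cohomology only in the middle is a monad in the
sense of Horrocks \cite{Ho}. In type $A$ it is well known that Rouquier
complexes are quasi-isomorphic to permutation bimodules \cite{Ro}, and
Libedinsky and Williamson \cite{LW} use this together with filtrations and
vanishing results modelled on tilting modules. Abel and Rozansky \cite{AR}
study the filtration by virtual crossings in HOMFLY-PT homology; their proof
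of the second move splits the double vertex.

\section{Matrix factorizations and gluing}\label{s.mf}

\subsection{Conventions}
Let $R$ be a graded polynomial ring over $\Q$, and let $w\in R$ have
$q$-degree $4N+2$. A \emph{factorization} of $w$ is a free
$\Z_2\times\Z$-graded $R$-module $M$, possibly of infinite rank, with an odd
endomorphism $D$ of $q$-degree $2N+1$ such that $D^2=w$. The shift $\odd$
reverses the parity and the sign of $D$. Tensor products follow the Koszul
sign rule. If $w=0$, we write $H_D(M)$ for the homology of $D$.

The homogeneous $R$-linear maps $M\to M'$ of all $q$-degrees span a
$\Z_2$-graded complex, whose differential is the supercommutator with $D$.
Its homology groups are the graded $R$-modules $\Ext^0(M,M')$ and
$\Ext^1(M,M')$. A \emph{strict morphism} is an even map of $q$-degree zero
commuting with $D$. Strict morphisms modulo homotopy form the triangulated
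category $\MF_w$. The sign $\simeq$ denotes isomorphism in $\MF_w$ or in the
homotopy category $\mathbf{K}(\MF_w)$ of complexes over it.

A sequence of strict morphisms between factorizations
\begin{equation}\label{e.ses}
0\to M'\to M\to M''\to0
\end{equation}
is \emph{exact} if it is exact as a sequence of modules. It then splits as a
sequence of modules, so it stays exact under tensor products and gives long
exact sequences of $\Ext$ in each argument.

For columns $u,v$ of $k$ homogeneous polynomials, the \emph{Koszul
factorization} $\K(u;v)$ of $\sum u_iv_i$ is the exterior algebra over $R$ on
odd generators $\theta_1,\dots,\theta_k$, with
\[
D=\sum_i\Bigl(u_i\frac{\partial}{\partial\theta_i}+v_i\theta_i\Bigr),
\qquad \deg_q\theta_i=\deg_q u_i-2N-1 .
\]
It is the tensor product of its rows $\K(u_i;v_i)$. Exchanging the two
entries of a row shifts its parity and its $q$-degree.

\subsection{Two lemmas}

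\begin{lemma}\label{l.split}
If $\Ext^1(M'',M')=0$, then an exact sequence \eqref{e.ses} is split by a
strict morphism.
\end{lemma}

\begin{proof}
A splitting of modules gives
$D=\left(\begin{smallmatrix}D'&\xi\\0&D''\end{smallmatrix}\right)$, where
$\xi$ is an odd cocycle. Write $\xi=D'h-hD''$. Then $m\mapsto(-hm,m)$ is a
strict section.
\end{proof}

\begin{lemma}\label{l.excl}
Let $R=R'[u_1,\dots,u_k]$, and let $M$ be a factorization over $R$ such that
$\K(u;v)\otimes_RM$ factorizes an element of $R'$. Then the natural
$R$-linear map
\[
\K(u;v)\otimes_RM\to M/(u_1,\dots,u_k)M,
\]
which sets all $\theta_i$ and $u_i$ to zero, is a homotopy equivalence over
$R'$.
\end{lemma}

\begin{proof}
By induction we may take $k=1$. The map is a surjective strict morphism. Its
kernel $\theta M\oplus uM$ is contracted by the $R'$-linear homotopy
$um\mapsto\theta m$, $\theta m\mapsto0$. Apply Lemma~\ref{l.split}.
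\end{proof}

\subsection{Gluing}
Each leg $i$ of a graph or tangle carries variables $z_i=(x_i,y_i)$, and the
associated factorizations have potential $\sum_iW(z_i)$. Disjoint union
corresponds to the tensor product over $\Q$. To \emph{join} legs $i$ and $j$,
one substitutes $z_j=-z_i$ and restricts scalars to the ring of the remaining
legs; the two potentials cancel because $W(-z)=-W(z)$. These operations are
additive, and they preserve exact sequences, homotopies and cones.

\section{Arc factorizations}\label{s.arc}

\subsection{Arcs and circles}
The Jacobi algebra
\[
J=\Q[x,y]/\bigl(xy,\;y^2+(2N+1)x^{2N}\bigr)
\]
is local, with basis $1,x,\dots,x^{2N},y$. Its socle, the annihilator of
$(x,y)$, is spanned by $y^2$ and has $q$-degree $4N$. Thus $y^3=0$, and every
non-zero ideal of $J$ contains $y^2$.

The arc with legs $i,j$ is assigned the factorization
\[
A=A_{ij}=\K\begin{pmatrix}
y_i+y_j\,;&x_j(y_j-y_i)\\[2pt]
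x_i+x_j\,;&y_i^2+\dfrac{x_i^{2N+1}+x_j^{2N+1}}{x_i+x_j}
\end{pmatrix},
\]
in which $\deg_q\theta_1\theta_2=-2N$. A \emph{matching} $a$ is a partition
of a set of legs into pairs. We use the same letter for the tensor product of
the corresponding arcs.

\begin{lemma}\label{l.arc}
\hfill
\begin{enumerate}
\item[(a)] Attaching an arc, by either end, to a leg of $M$ only renames that
leg. Joining two legs of $M$ through an arc is the same as joining them
directly. Both statements hold up to a homotopy equivalence natural in $M$.
\item[(b)] Let $K$ be a Koszul factorization of $\sum W(z_i)$ whose first
column is a basis of the $\Q$-span of the forms $x_i+x_j$, $y_i+y_j$ with
$\{i,j\}\in a$. Then $K\simeq a$. In particular, $A_{ij}\simeq A_{ji}$.
\item[(c)] The circle, obtained by joining the ends of $A$, is homotopy
equivalent to $J\{-2N\}$ in even parity.
\end{enumerate}
\end{lemma}

\begin{proof}
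For (a), apply Lemma~\ref{l.excl} to the rows of the arc. For (b), attach an
arc to one leg of $K$ from each pair of $a$. Applying Lemma~\ref{l.excl} to
the rows of the arcs gives $K$, and applying it to the rows of $K$ gives $a$.
For (c), the circle is the Koszul complex of the regular sequence $2xy$,
$y^2+(2N+1)x^{2N}$. Its homology is $J\theta_1\theta_2$, and over $\Q$ it is
homotopy equivalent to its homology.
\end{proof}

\subsection{Extensions between matchings}
Let $a$ have $m$ arcs, and let $M\#a$ be the result of joining $M$ and $a$
along all their legs. The dual of a row $\K(u;v)$ is
$\K(-u;v)\odd\{-\deg_q\theta\}$. The substitution $z\mapsto-z$ changes the
sign of the first column of $A$ and fixes the second, so the dual of $A$ is
$A|_{z\mapsto-z}\{2N\}$. Since $\Hom_R(a,M)=M\otimes_Ra^*$, we obtain
\begin{equation}\label{e.close}
\Ext^\bullet(a,M)\cong H_D(M\#a)\{2Nm\},
\end{equation}
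an isomorphism of $R$-modules natural in $M$.

If $M$ is also a matching, then $M\#a$ is a union of circles. By
Lemma~\ref{l.arc}, for distinct matchings $a,b$ of four legs we get
\begin{equation}\label{e.ext}
\begin{gathered}
\Ext^0(A,A)=J,\qquad \Ext^0(a,a)=J\otimes J,\qquad \Ext^0(a,b)=J\{2N\},\\
\Ext^1(A,A)=\Ext^1(a,a)=\Ext^1(a,b)=0 .
\end{gathered}
\end{equation}
There is one copy of $J$ for each circle. The variables $z_i$ act by
$\pm(x,y)$ on the copy belonging to the circle through leg $i$, with opposite
signs at the two ends of any arc.

\section{Saddle morphisms}

Place legs $1,2$ at the bottom of a square and legs $3,4$ at the top, with
$1,3$ on the left. The three matchings are the two smoothings and the virtual
crossing:
\[
I=\{13\,|\,24\},\qquad E=\{12\,|\,34\},\qquad S=\{14\,|\,23\}.
\]
For $a\neq b$, a \emph{saddle} $a\to b$ is a non-zero element of $q$-degree
$2N$ in $\Ext^0(a,b)$. By \eqref{e.ext}, it is unique up to a scalar and
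generates $\Ext^0(a,b)$ over $R=\Q[z_1,\dots,z_4]$.

\begin{proposition}\label{pr.zero}
If $a,b,c$ are distinct, the composite of saddles $a\to b\to c$ is zero in
$\Ext^0(a,c)$.
\end{proposition}

\begin{proof}
The composite factors through each of the three matchings. It is therefore
annihilated by $z_1+z_2$, $z_1+z_3$ and $z_2+z_3$, and hence by $z_1$. So it
lies in the socle of $J\{2N\}$, which has $q$-degree $6N$. Its own $q$-degree
is $4N$.
\end{proof}

\begin{proposition}\label{pr.saddle}
For $a\neq b$, composition with saddles gives surjections and injections
\begin{gather*}
\Ext^0(a,a)\twoheadrightarrow\Ext^0(a,b)\twoheadleftarrow\Ext^0(b,b),\\
\Ext^0(a,a)\hookleftarrow\Ext^0(a,b)\hookrightarrow\Ext^0(b,b).
\end{gather*}
\end{proposition}

\begin{proof}
The first two maps are onto because they send the identity to a generator.

For injectivity, let $\sigma\colon I\to S$ and $\tau\colon S\to I$ be
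saddles. The socles of $\Ext^0(I,S)$ and $\Ext^0(S,I)$ are spanned by
$y_1y_2\sigma$ and $y_1y_2\tau$. A map out of either module is injective as
soon as it does not kill the socle. Permutations of the legs act transitively
on ordered pairs of distinct matchings, so it suffices to prove that
\begin{equation}\label{e.nonzero}
y_1y_2\,\tau\sigma\neq0\quad\text{in }\Ext^0(I,I).
\end{equation}

Regard $t=z_1+z_2+z_3+z_4$, $p=z_1+z_3$ and $r=z_2+z_3$ as columns of length
two. We claim that, modulo the entries of $t$,
\[
\sum_{i=1}^4W(z_i)\equiv p^{\mathsf T}\Phi\,r,\qquad
\Phi=-\begin{pmatrix}g&y_1+y_2\\y_1+y_2&x_1+x_2\end{pmatrix},
\]
for a homogeneous polynomial $g$. Indeed, after $x_4$ is eliminated,
$\sum x_i^{2N+1}$ vanishes when $x_1+x_3=0$ and when $x_2+x_3=0$; this
gives the entry $g$. The other entries come from $\sum x_iy_i^2$: take the
coefficient of $\varepsilon$, with $u_i=y_i+\varepsilon x_i$, in
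\[
u_1^3+u_2^3+u_3^3-(u_1+u_2+u_3)^3=-3(u_1+u_3)(u_1+u_2)(u_2+u_3).
\]

Choose a homogeneous column $v$ with
$\sum W(z_i)=t^{\mathsf T}v+p^{\mathsf T}\Phi r$. By Lemma~\ref{l.arc}(b),
\[
I\simeq\K(t;v)\otimes_R\K(p;\Phi r),\qquad
S\simeq\K(t;v)\otimes_R\K(r;\Phi^{\mathsf T}p).
\]
The last factor has two rows, so up to a $q$-shift it is
$\K(\Phi^{\mathsf T}p;r)$. The map of exterior algebras
\[
\Lambda\Phi\colon\K(\Phi^{\mathsf T}p;r)\to\K(p;\Phi r),\qquad
\theta_j\mapsto\sum_i\Phi_{ij}\theta_i,
\]
commutes with $D$. It acts by $1$, $\Phi$, $\det\Phi$ in exterior degrees
$0,1,2$. Hence $(\det\Phi)(\Lambda\Phi)^{-1}$ has polynomial entries, and it
also commutes with $D$. We thus have even maps $I\to S\to I$ with composite
$\det\Phi\cdot\id$. They are $R$-multiples of $\sigma$ and $\tau$, so
$\det\Phi\cdot\id$ is an $R$-multiple of $\tau\sigma$. In
$\Ext^0(I,I)=J\otimes J$ we have $x_iy_i=y_i^3=0$, and therefore
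\[
y_1y_2\det\Phi=y_1y_2\bigl(g\,(x_1+x_2)-(y_1+y_2)^2\bigr)=-2y_1^2y_2^2\neq0 .
\]
This proves \eqref{e.nonzero}.
\end{proof}

\section{The 4-vertex and the crossing complex}

\subsection{The complex of a diagram}
Let $\{a,b\}=\{I,E\}$, and let $F\colon a\to S$ and $G\colon S\to b$ be
cocycles representing saddles. By Proposition~\ref{pr.zero}, there is an odd
map $X\colon a\to b$ of $q$-degree $2N-1$ with $GF=-(D_bX+XD_a)$. The
\emph{4-vertex} is the factorization
\[
V_{ab}=a\{-1\}\oplus S\odd\oplus b\{1\},\qquad
D=\begin{pmatrix}D_a&0&0\\F&-D_S&0\\X&G&D_b\end{pmatrix}.
\]
The inclusion of the last summand and the projection onto the first are
strict morphisms. They form a complex in homological degrees $-1,0,1$:
\[
T_{ab}=\Bigl(b\{1\}\xrightarrow{\ \cin\ }V_{ab}
\xrightarrow{\ \cout\ }a\{-1\}\Bigr).
\]
A crossing with $q^{-1}$-smoothing $a$ and $q$-smoothing $b$ is assigned the
complex $T_{ab}\odd$. To obtain $C^\bullet(L)$, one glues these complexes
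along the edges of $L$, adds a circle for each component without crossings,
and applies $H_D$ to every term. This is the definition in \cite[\S6]{KR}.
Our arguments apply to arbitrary choices of $F$, $G$ and $X$ at each
crossing.

\subsection{Vanishing of odd extensions}
Call a factorization with four legs \emph{pure} if it is homotopy equivalent
to a finite direct sum of $q$-shifts of $I$, $E$ and 4-vertices $V_{IE}$,
$V_{EI}$. Parity shifts are not allowed.

\begin{proposition}\label{pr.pure}
If $M'$ and $M''$ are pure, then $\Ext^1(M'',M')=0$. Consequently, an exact
sequence \eqref{e.ses} with pure ends splits, and its middle term is pure.
\end{proposition}

\begin{proof}
Let $V=V_{ab}$, and let $c$ be a matching. The three-step filtration of $V$
gives a spectral sequence converging to $\Ext^\bullet(c,V)$. By
\eqref{e.ext}, its first page is, up to signs and $q$-shifts, the complex
\[
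\Ext^0(c,a)\xrightarrow{\ F\ }\Ext^0(c,S)\xrightarrow{\ G\ }\Ext^0(c,b).
\]
The middle term contributes to $\Ext^1(c,V)$, and the outer terms contribute
to $\Ext^0(c,V)$. Now apply Proposition~\ref{pr.saddle}.

If $c=a$, the first arrow is onto. If $c=b$, the second is injective. In both
cases the middle homology vanishes, so $\Ext^1(I,V)=\Ext^1(E,V)=0$.

If $c=S$, the first arrow is injective and the second is onto. Now the outer
homology vanishes, so $\Ext^1(S\odd,V)=\Ext^0(S,V)=0$. Every 4-vertex $V'$ is
an iterated extension of $q$-shifts of $I$, $E$ and $S\odd$. Hence
$\Ext^1(V',V)=0$.

In the same way, $\Ext^1(V,c)$ is a subquotient of the middle homology of
\[
\Ext^0(b,c)\xrightarrow{\ G\ }\Ext^0(S,c)\xrightarrow{\ F\ }\Ext^0(a,c).
\]
The first arrow is onto for $c=b$, and the second is injective for $c=a$. So
$\Ext^1(V,I)=\Ext^1(V,E)=0$. The remaining cases are contained in
\eqref{e.ext}. The last assertion follows from Lemma~\ref{l.split}.
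\end{proof}

\subsection{Joining two adjacent legs}
Fix two legs that are paired in $I$ or in $E$, and let $\overline M$ denote
the result of joining them in $M$. Let $A$ be the arc on the other two legs.

\begin{lemma}\label{l.semi}
Let $\cin$ and $\cout$ be the differentials of $T_{ab}$. In each of the
following statements, $P$ is a finite direct sum of $q$-shifts of $A$.
\begin{enumerate}
\item[(a)] If the joined legs are paired in $a$, then the map
$\overline{\coker\cin}\to\overline a\{-1\}$ induced by $\cout$ is isomorphic
in $\MF$ to an inclusion $P\to P\oplus A\{-2N-1\}$.
\item[(b)] If they are paired in $b$, then the map
$\overline b\{1\}\to\overline{\ker\cout}$ induced by $\cin$ is isomorphic in
$\MF$ to a projection $P\oplus A\{2N+1\}\to P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the matching that pairs the joined legs. By Lemma~\ref{l.arc},
$\overline S\simeq A$, and $\overline c\simeq A\otimes J\{-2N\}$ is a sum of
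$2N+2$ $q$-shifts of $A$. The saddles between $c$ and $S$ therefore become
morphisms of $q$-degree zero
\[
\mu\colon\overline c\{-1\}\to A\{-2N-1\},\qquad
\delta\colon A\{2N+1\}\to\overline c\{1\},
\]
given by a row and a column with entries in $\Ext^0(A,A)=J$.

By \eqref{e.close} and Lemma~\ref{l.arc}(a), the functors
$M\mapsto\Ext^0(A,\overline M)$ and $M\mapsto\Ext^0(c,M)$ are isomorphic up
to a $q$-shift. So by Proposition~\ref{pr.saddle} the row defines a
surjection $J^{2N+2}\to J$ and the column defines an injection
$J\to J^{2N+2}$. Each has an invertible entry: otherwise the row would map
into the maximal ideal, or the column would kill $y^2$. Hence $\mu$ is a
split epimorphism and $\delta$ is a split monomorphism. In each case the
complement $P$ is isomorphic to the sum of the other $2N+1$ shifts of $A$.

By the definition of $V_{ab}$, the map in (a) is the canonical map from the
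fibre (the shifted cone) of $\mu$. The map in (b) is the canonical map to the
cone of $\delta$. Both claims follow.
\end{proof}

\section{The Reidemeister moves}

Gluing in the rest of a diagram and applying $H_D$ termwise takes
isomorphisms in $\mathbf K(\MF)$ to homotopy equivalences of complexes of
graded vector spaces. It is therefore enough to work with tangles.

\subsection{First Reidemeister move}
The complex of a kink is $\overline{T_{ab}}\odd$. The kink is negative if the
joined legs are paired in $a$, and positive if they are paired in $b$. So
Theorem~\ref{th.r1} is a consequence of the next lemma.

\begin{lemma}\label{l.r1}
We have $\overline{T_{ab}}\simeq A\{-2N-1\}[-1]$ for a negative kink, and
$\overline{T_{ab}}\simeq A\{2N+1\}[1]$ for a positive kink.
\end{lemma}

\begin{proof}
For a negative kink, $\overline b\simeq A$. The exact sequence
\[
0\to\overline b\{1\}\to\overline{V_{ab}}\to\overline{\coker\cin}\to0
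\]
splits, by Lemmas~\ref{l.semi}(a) and~\ref{l.split} and the equality
$\Ext^1(A,A)=0$. After cancelling the summand
$\overline b\{1\}\xrightarrow{\id}\overline b\{1\}$, we are left with
$\overline{\coker\cin}\to\overline a\{-1\}$ in degrees $0,1$. By
Lemma~\ref{l.semi}(a), this is equivalent to $A\{-2N-1\}$ in degree $1$.

For a positive kink, $\overline a\simeq A$, and
\[
0\to\overline{\ker\cout}\to\overline{V_{ab}}\to\overline a\{-1\}\to0
\]
splits in the same way by Lemma~\ref{l.semi}(b). We are left with
$\overline b\{1\}\to\overline{\ker\cout}$ in degrees $-1,0$, which is
equivalent to $A\{2N+1\}$ in degree $-1$.
\end{proof}

\subsection{Second Reidemeister move}
Write $M\circ M'$ for the result of gluing $M$ on top of $M'$. By
Lemma~\ref{l.arc}, $I$ is a unit for this operation up to homotopy
equivalence, and $S\circ S\simeq I$.

The two crossings in the second move have complexes $T_{IE}\odd$ and
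$T_{EI}\odd$, and the two parity shifts cancel. A rotation by $180^\circ$
fixes all three matchings and exchanges the positions of the crossings, so we
may assume that $T_{IE}$ is on top. Theorem~\ref{th.r2} thus reduces to the
following statement.

\begin{lemma}\label{l.r2}
$T_{IE}\circ T_{EI}\simeq I$.
\end{lemma}

\begin{proof}
Put $U=T_{IE}\circ T_{EI}$, $V=V_{IE}$ and $V'=V_{EI}$, and mark the
differentials of $T_{EI}$ with primes. Omitting $q$-shifts, which do not
affect purity, $U$ is the complex
\[
E\circ I\to(V\circ I)\oplus(E\circ V')\to U^0\to
(V\circ E)\oplus(I\circ V')\to I\circ E
\]
in degrees $-2,\dots,2$. Its differential $d$ is a strict morphism and
satisfies $d^2=0$ exactly. Let $B^i\subset Z^i\subset U^i$ be the image and
the kernel of $d$, and put $H^i=Z^i/B^i$.

If we forget $D$, each $T_{ab}$ is the direct sum of $S\odd$ and two
complexes of the form $M\xrightarrow{\id}M$ with $M$ free. So $U$ is the
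direct sum of $S\odd\circ S\odd$ and complexes of that form. In particular,
$B^i$, $Z^i$ and $H^i$ are free modules, and $D$ makes them factorizations.
The K\"unneth isomorphism commutes with $D$, whence
\[
H^0\cong S\odd\circ S\odd\simeq I,\qquad H^i=0\quad\text{for }i\neq0 .
\]
No $q$-shift occurs in this formula.

We claim that every $B^i$ is pure. This is clear for $B^{-1}\cong E\circ I$
and $B^2=I\circ E$. Since $U$ is exact in degrees $\pm1$, we have
$B^0\cong U^{-1}/dU^{-2}$ and $B^1=\ker(U^1\to U^2)$. Projecting to the
second summands of $U^{-1}$ and $U^1$ gives exact sequences
\begin{gather*}
0\to V\circ I\to B^0\to E\circ(\coker\cin')\to0,\\
0\to(\ker\cout)\circ E\to B^1\to I\circ V'\to0 .
\end{gather*}
Here we used that $E\circ I\to E\circ V'$ is injective and that
$V\circ E\to I\circ E$ is onto. Gluing $E$ to a factorization joins two of
its legs that are paired in $E$, and adds a disjoint arc. So parts (a) and
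(b) of Lemma~\ref{l.semi} show that $E\circ(\coker\cin')$ and
$(\ker\cout)\circ E$ are equivalent to sums of $q$-shifts of $E$. Both
sequences thus have pure ends, and the claim follows from
Proposition~\ref{pr.pure}.

Now apply Proposition~\ref{pr.pure} in turn to
\[
0\to B^i\to Z^i\to H^i\to0\qquad\text{and}\qquad
0\to Z^i\to U^i\to B^{i+1}\to0 .
\]
Both sequences split. Hence $U^i\cong B^i\oplus H^i\oplus B^{i+1}$ as
factorizations, and $U$ is the direct sum of $H^0\simeq I$ and the
contractible complexes $B^i\xrightarrow{\id}B^i$.
\end{proof}

\end{document}
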